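\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}

\title{Lifting Tropical Geometric Constructions: a Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tabera proved that every tropical instance of an admissible geometric
construction lifts to the algebraic plane, and deduced a transfer principle for
incidence theorems. We give a short elementary proof, for arbitrary supports and
in every characteristic. A count of roots replaces the theory of tropical
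resultants, and one dimension count on a forest replaces the genericity theorems
for the two kinds of steps.
\end{abstract}

\noindent\emph{keywords:} Tropical geometry, admissible constructions, stable
intersection, incidence theorems.

\section{Introduction}

Throughout, $\K$ is an algebraically closed field with a valuation $v$ whose
value group $\T$ satisfies $\mathbb{Q}\subseteq\T\subseteq\mathbb{R}$. The
\emph{tropicalization} $T:(\K^*)^n\to\T^n$ applies $-v$ to each coordinate, and a
\emph{lift} of a tropical object is a preimage under $T$. A tropical
configuration of points and curves need not have a lift with the same incidences,
so a classical theorem may become false in $\T^2$. Richter-Gebert, Sturmfels and
Theobald \cite{RGST} found that this happens to Pappus' theorem, and conjectured
that it stays true when its hypothesis is built by stable joins and stable
intersections. Tabera proved the conjecture in \cite{Pappus}. In \cite{Tabera} he
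passed from lines to curves of arbitrary support. The main theorem of that paper
concerns \emph{admissible} constructions, those in which no element enters twice
into the definition of another one. It says that such a construction commutes
with $T$ as soon as the principal coefficients of the input are generic.

The proof in \cite{Tabera} is the only one for general curves that we know. It
has two parts. The first shows that a single step commutes with $T$ on generic
data. For the intersection of two curves, this rests on the theory of tropical
resultants \cite{Resultants}. The second shows that the data stay generic along
the construction. It uses a transcendence basis argument for each kind of step, a
notion of general position inside a tropical curve, and an induction in which
conditions are carried back to the input by products of conjugates.

We replace each part by a count. For an intersection, the number of roots with
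given principal terms is at most the corresponding multiplicity over the residual
field. Both add up to the same mixed area, so they are equal. For the whole
construction, we use that \emph{a constructed element has as many coordinates as
direct predecessors}. Each incidence removes one residual parameter from a
predecessor. On a forest these numbers balance, and the degenerate configurations
have too few parameters to cover the input.

The statements about single steps are not new. The treatment of Cramer's rule is
that of \cite{Pappus,Tabera}. Counting roots of given valuation by mixed volumes
goes back to Huber and Sturmfels \cite{HS} and Smirnov \cite{Smirnov}. Residual
roots are lifted by Hensel's lemma in \cite{AI} when they are simple, and in far
greater generality by Osserman and Payne \cite{OP}. That an incidence costs one
parameter is already used by Tabera, in his proof that the curve through generic
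points is generic. None of these results is assumed here. We do need the plane
case of Bernstein's theorem, and we include its classical proof.

We keep the notation of \cite{Tabera}. Let $R$ be the valuation ring,
$\mathfrak{m}$ its maximal ideal and $k=R/\mathfrak{m}$ the residual field, which
is algebraically closed. Fix a homomorphism $u\mapsto t^u$ from $\T$ to $\K^*$
with $v(t^u)=u$. The \emph{principal coefficient} $Pc(z)\in k^*$ of $z\in\K^*$ is
the class of $zt^{T(z)}$. On tuples, $Pc$ acts coordinatewise. All topological
terms for subsets of a torus refer to the Zariski topology.

\begin{defn}
Let $\wt f=\sum_{i\in I}\wt a_ix^i$, with $I\subseteq\mathbb{Z}^n$ finite and
nonempty and $\wt a_i\in\K^*$. Put $a_i=T(\wt a_i)$. The tropicalization of
$\wt f$ is the tropical polynomial $f(b)=\max_{i\in I}(a_i+i\cdot b)$. Let $I_b$
be the set of indices attaining the maximum at $b$. The point $b$ \emph{lies on}
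$f$ if $|I_b|\geq2$. The \emph{residual polynomial} of $\wt f$ over $b$ is the
nonzero Laurent polynomial
\[\wt f_b=\sum_{i\in I_b}Pc(\wt a_i)x^i.\]
\end{defn}

\begin{lem}\label{residual}
Let $z\in(\K^*)^n$ and $b=T(z)$. If $\wt f_b(Pc(z))\neq0$, then $\wt f(z)$ is
nonzero, with tropicalization $f(b)$ and principal coefficient $\wt f_b(Pc(z))$.
Consequently, if $\wt f(z)=0$, then $\wt f_b(Pc(z))=0$ and $b$ lies on $f$.
\end{lem}
\begin{proof}
The element $t^{f(b)}\wt f(z)$ belongs to $R$ and its class is $\wt f_b(Pc(z))$.
\end{proof}

Section~\ref{steps} recalls geometric constructions and treats their two steps.
Section~\ref{lift} contains the dimension count and the main theorem. In
Section~\ref{transfer} we derive the transfer of incidence theorems.

\section{Geometric Constructions and Their Steps}\label{steps}

A \emph{support} is a finite set $I\subseteq\mathbb{Z}^2$ with $|I|\geq2$. A
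curve of support $I$ is given by the coefficients of its equation, normalized so
that the coefficient of a fixed index $i_0\in I$ is $1$ (tropically, $0$). Set
$d(X)=2$ if $X$ is a point and $d(X)=|I|-1$ if $X$ is a curve of support $I$. The
algebraic values of $X$ then form the torus $(\K^*)^{d(X)}$, and its tropical
values form $\T^{d(X)}$. For finite nonempty $I,J\subseteq\mathbb{Z}^2$, with
convex hulls $cv(I)$, $cv(J)$, the \emph{mixed area} is
\[\M(I,J)=\operatorname{area}cv(I+J)-\operatorname{area}cv(I)
-\operatorname{area}cv(J).\]

\begin{defn}
A \emph{geometric construction} $\mathfrak{C}$ starts from a finite set $H_0$ of
\emph{input} points and curves. It adds further elements by a finite sequence of
steps of two kinds:
\begin{itemize}
\item from $|I|-1$ available points, a curve of support $I$;
\item from two available curves of supports $I$ and $J$, a family of $\M(I,J)$
points.
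\end{itemize}
Steps with $\M(I,J)=0$ add nothing and are discarded. The \emph{graph} of
$\mathfrak{C}$ has the elements as nodes, and an edge $Y\to X$ whenever $Y$ is an
argument of the step that adds $X$.

An \emph{algebraic realization} gives an algebraic value to each node, so that a
step of the first kind yields the only curve of support $I$ through its
arguments, and a step of the second kind yields all the common points of its
arguments in $(\K^*)^2$, listed with multiplicities in some order. A
\emph{tropical realization} is defined in the same way, with the stable curve and
the stable intersection recalled below.
\end{defn}

The arguments of a step are different nodes, although their tropical values may
coincide. So every node $X\notin H_0$ has exactly $d(X)$ direct predecessors.

\subsection{The Curve Through Given Points}

Let $n=|I|-1$ and $q=(q_1,\ldots,q_n)\in(\T^2)^n$. The \emph{stable curve} of
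support $I$ through $q$ is given by the tropical Cramer's rule \cite{RGST}. Before
normalization, its coefficient of index $i$ is $\max_\tau\sum_l\tau(l)\cdot q_l$,
where $\tau$ runs over the bijections $\{1,\ldots,n\}\to I\setminus\{i\}$. For
variable points $z_1,\ldots,z_n$, let $D_i$ be the signed maximal minor of the
matrix $(z_l^{\,j})_{1\leq l\leq n,\,j\in I}$ that omits the column $i$.

\begin{prop}\label{curve}
There is a dense open set $V\subseteq(k^*)^{2n}$ such that, through any lift
$\wt q$ of $q$ with $\gamma=Pc(\wt q)\in V$, there passes a unique curve of
support $I$. It is a lift of the stable curve, and its principal coefficients are
\begin{equation}\label{cramer}
\alpha_i=(D_i)_q(\gamma)\,/\,(D_{i_0})_q(\gamma),\qquad i\in I.
\end{equation}
\end{prop}
\begin{proof}
In $D_i=\sum_\tau\pm\prod_lz_l^{\tau(l)}$, different bijections give different
monomials. So the tropicalization of $D_i$, evaluated at $q$, is the coefficient
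of index $i$ of the stable curve. Let $V$ be the set where no $(D_i)_q$ vanishes.
By Lemma~\ref{residual}, the minors $D_i(\wt q)$ are nonzero and have the required
tropicalizations and principal coefficients. Hence the matrix has rank $n$, and
its kernel is spanned by $(D_i(\wt q))_{i\in I}$.
\end{proof}

\subsection{The Intersection of Two Curves}

Let $f,g$ be tropical curves of supports $I,J$. Their \emph{stable intersection}
consists of the points $q$ with $\M(I_q,J_q)>0$, each taken with this
multiplicity. This is the usual closed form of the definition by perturbation; see
\cite{RGST} and \cite[Section~3]{Resultants}. The polygons $cv(I_q)$ of positive
area subdivide $cv(I)$, if the latter has positive area, and each comes from a
single point $q$, which belongs to $\T^2$. The same is true for $g$, and for the
tropical product of $f$ and $g$, whose polygons are $cv(I_q+J_q)$. Adding areas,
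\begin{equation}\label{total}
\sum_{q\in\T^2}\M(I_q,J_q)=\M(I,J).
\end{equation}

The next lemma is Bernstein's theorem \cite{Bernstein} in the plane; see
\cite{Mondal} for arbitrary dimension and characteristic. The method of proof is
Minding's \cite{Minding}. Recall that, for an algebraically closed field $\F$ and
a divisible group $\Gamma\subseteq\mathbb{R}$, the field of Hahn series
$\F((t^\Gamma))$ is algebraically closed, with value group $\Gamma$ and residual
field $\F$ \cite{MacLane}.

\begin{lem}\label{bernstein}
Let $\F$ be an algebraically closed field and let $I,J\subseteq\mathbb{Z}^2$ be
finite and nonempty. Then
\[\dim_\F\F[x^{\pm1},y^{\pm1}]/(\varphi,\psi)=\M(I,J)\]
for all pairs of polynomials $(\varphi,\psi)$ in a dense open subset of
$(\F^*)^I\times(\F^*)^J$ that is invariant under scaling $\varphi$ and under
scaling $\psi$.
\end{lem}
\begin{proof}
If $|I|=1$, both sides are zero. Otherwise, for each edge $e$ of $cv(I)$, let
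$n_e$ be the outer normal of the same length as $e$; a segment has two opposite
edges. The elementary formula for the area of a sum of polygons reads
$\M(I,J)=\sum_eh(n_e)$, where $h(u)=\max_{j\in J}j\cdot u$. Let $\varphi_u$,
$\psi_u$ consist of the terms whose exponents maximize the product with $u$. We
require that $\varphi_{n_e}$ and $\psi_{n_e}$ have no common zero in $(\F^*)^2$,
for every $e$. Up to monomial factors these are polynomials in one and the same
monomial, so the condition is open, nonempty and invariant under scaling.

After a monomial change of coordinates, the points of $I$ have different second
coordinates. Dividing by a term, we may suppose that $\varphi$ is a monic
polynomial in $y$ whose constant term is a unit of $\F[x^{\pm1}]$. Then
$\F[x^{\pm1},y^{\pm1}]/(\varphi)$ is a free module over the principal ideal domain
$\F[x^{\pm1}]$. Multiplication by $\psi$ has determinant
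$r=\prod_\eta\psi(x,\eta)$, where $\eta$ runs over the roots of $\varphi$ with
multiplicities. If $r\neq0$, the dimension we want is
$\deg r-\operatorname{ord}r$.

For $\epsilon=\pm1$, embed $\F(x)$ in $\F((t^{\mathbb{Q}}))$ by $x=t^{-\epsilon}$.
By the Newton polygon rule, an edge with $n_e=\ell\cdot(\epsilon,s)$, $\ell>0$,
gives $\ell$ roots with $T(\eta)=s$, and all the roots arise in this way. For such
a root, $Pc(x,\eta)$ is a zero of $\varphi_{n_e}$ by Lemma~\ref{residual}. So it is
not a zero of $\psi_{n_e}$, and $T(\psi(x,\eta))=h(\epsilon,s)$. Thus $r\neq0$, and
$T(r)$ is the sum of $h(n_e)$ over these edges. Now $T(r)=\deg r$ for
$\epsilon=1$ and $T(r)=-\operatorname{ord}r$ for $\epsilon=-1$. As no edge is
horizontal, $\deg r-\operatorname{ord}r=\sum_eh(n_e)$.
\end{proof}

\begin{prop}\label{intersection}
There is a dense open set $V\subseteq(k^*)^{|I|+|J|-2}$ such that, for any lifts
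$\wt f,\wt g$ of $f,g$ with principal coefficients in $V$, the intersection of
$\wt f$ and $\wt g$ in $(\K^*)^2$ is finite and projects onto the stable
intersection, with multiplicities. Moreover, every common zero
$\gamma\in(k^*)^2$ of $\wt f_q$ and $\wt g_q$, $q\in\T^2$, equals $Pc(z)$ for an
intersection point $z$ with $T(z)=q$.
\end{prop}
\begin{proof}
Let $B=\K[x^{\pm1},y^{\pm1}]/(\wt f,\wt g)$ and
$B_q=k[x^{\pm1},y^{\pm1}]/(\wt f_q,\wt g_q)$. By Lemma~\ref{bernstein} over $\K$,
we have $\dim B=\M(I,J)$ whenever a certain nonzero polynomial in the
coefficients does not vanish. By Lemma~\ref{residual}, a dense open condition on
the principal coefficients ensures this. By Lemma~\ref{bernstein} over $k$, applied
to the finitely many pairs $(I_q,J_q)$, another such condition gives
$\dim B_q=\M(I_q,J_q)$ for all $q$. Let $V$ be defined by both conditions.

Let $\nu(q,\gamma)$ be the number of intersection points $z$ with $T(z)=q$ and
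$Pc(z)=\gamma$, counted with multiplicities. Let $\mu(q,\gamma)$ be the dimension
of the localization of $B_q$ at $\gamma$. By (\ref{total}), both families of
numbers add up to $\M(I,J)$. It is therefore enough to prove
\[\nu(q,\gamma)\leq\mu(q,\gamma),\]
for then equality holds everywhere, and both assertions follow.

Write $\nu=\nu(q,\gamma)$ and suppose $\nu>0$. Multiplying the variables and the
equations by powers of $t$, we may assume that $q=0$ and that $\wt f,\wt g$ have
coefficients in $R$ and reduce to $\wt f_q,\wt g_q$. Let $B'$ be the product of the
local factors of $B$ at the points being counted, so that $\dim_\K B'=\nu$. Let
$\Lambda$ be the image of $R[x^{\pm1},y^{\pm1}]$ in $B'$. The eigenvalues of $x$ on
$B'$ are the first coordinates of these points. So its characteristic polynomial
belongs to $R[u]$ and reduces to $(u-\gamma_1)^\nu$; in particular its constant
term is a unit. The same holds for $y$ and $\gamma_2$. By the Cayley-Hamilton
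theorem, $\Lambda$ is a finitely generated $R$-module. It is torsion free over a
valuation ring, hence free, and its rank is $\nu$ because it spans $B'$. Thus
$\Lambda/\mathfrak{m}\Lambda$ has dimension $\nu$. It is a quotient of $B_q$ in
which $x-\gamma_1$ and $y-\gamma_2$ are nilpotent, so $\nu\leq\mu(q,\gamma)$.
\end{proof}

\section{Lift of an Admissible Construction}\label{lift}

Fix a construction $\mathfrak{C}$ and a tropical realization $p$. For a set $S$ of
nodes, let $d(S)=\sum_{X\in S}d(X)$, and let $E_S=(k^*)^{d(S)}$ be the space of
their principal coefficients. Put $N=d(H_0)$. The previous section attaches to
each step a dense open condition on its arguments. We have to meet all these
conditions by a choice of the input.

\begin{defn}
The construction is \emph{admissible} if no two nodes are joined by more than one
oriented path. A nonempty set $S$ of nodes is \emph{independent} if from each node
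there starts at most one oriented path that ends in $S$, paths of length zero
included. We write $A(S)$ for the set of nodes from which there is such a path.
\end{defn}

In an admissible construction, every single node is independent. So is the set of
arguments of any step, since two paths from a node to this set would extend to two
paths to an output of the step.

An edge of the graph joins, in one direction or the other, a curve of support $I$
and a point of tropical value $q$. By Lemma~\ref{residual}, the principal
coefficients $\alpha$ and $\gamma$ of any incident lifts satisfy
\begin{equation}\label{incidence}
\sum_{i\in I_q}\alpha_i\gamma^i=0\qquad(\alpha_{i_0}=1).
\end{equation}
For \emph{every} fixed $\alpha$ in the torus this is a nontrivial equation in
$\gamma$, and for \emph{every} fixed $\gamma$ it is a nontrivial equation in
$\alpha$. A \emph{residual configuration over $S$} is a point
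$w\in E_{A(S)\cup H_0}$ that satisfies (\ref{incidence}) on all the edges between
nodes of $A(S)$. Its components in $E_S$ and $E_{H_0}$ are denoted by $w_S$ and
$w_{H_0}$.

\begin{lem}\label{count}
Let $S$ be independent and let $V\subseteq E_S$ be dense and open. There is a
dense open set $U(S,V)\subseteq(k^*)^N$ such that every residual configuration $w$
over $S$ with $w_{H_0}\in U(S,V)$ has $w_S\in V$.
\end{lem}
\begin{proof}
Let $A=A(S)$ and $A_0=A\cap H_0$. By independence, each node of $A\setminus S$ has
exactly one direct successor in $A$, and the nodes of $S$ have none. Each node
$X\in A\setminus A_0$ has $d(X)$ direct predecessors, all of them in $A$. Counting
the edges in $A$ in both ways,
\[|A\setminus S|=d(A)-d(A_0).\]
Let $Z\subseteq E_A$ be the closed set of solutions of the equations
(\ref{incidence}) with $w_S\notin V$. To choose a point of $Z$, take first $w_S$, in
a set of dimension at most $d(S)-1$. Then go through the other nodes in the
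reverse order of their construction. When a node $Y$ is reached, its direct
successor is already fixed, and (\ref{incidence}) confines $w_Y$ to a set of
dimension at most $d(Y)-1$. Adding the dimensions of the fibers,
\[\dim Z\leq d(S)-1+\sum_{Y\in A\setminus S}(d(Y)-1)
=d(A)-1-|A\setminus S|=d(A_0)-1.\]
So the projection of $Z$ is not dense in $E_{A_0}$. Let $U(S,V)$ be the set of
inputs whose component in $E_{A_0}$ avoids the closure of this projection.
\end{proof}

We can now prove the main theorem. For each step $\sigma$, let $S_\sigma$ be its
set of arguments. Let $V_\sigma\subseteq E_{S_\sigma}$ be the set given by
Proposition~\ref{curve} or~\ref{intersection}, or any dense open subset of it.

\begin{thm}\label{main}
Let $p$ be any tropical realization of an admissible construction. There is a
dense open set $U\subseteq(k^*)^N$ with the following properties.
\begin{enumerate}
\item Every lift of the input with principal coefficients in $U$ extends to an
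algebraic realization $\wt p$ with $T(\wt p)=p$. In any such $\wt p$, the principal
coefficients of $S_\sigma$ belong to $V_\sigma$, for every step $\sigma$.
\item For every node $X$, the principal coefficients of $X$ in these realizations
fill a set that contains a dense open subset of $(k^*)^{d(X)}$.
\end{enumerate}
In particular, $p$ has a lift.
\end{thm}
\begin{proof}
Take $U=\bigcap_\sigma U(S_\sigma,V_\sigma)$. Lift the input with principal
coefficients in $U$, and suppose that the steps before $\sigma$ have been carried
out and project as prescribed by $p$. The principal coefficients obtained so far
give a residual configuration over $S_\sigma$. By Lemma~\ref{count}, those of
$S_\sigma$ belong to $V_\sigma$. By Proposition~\ref{curve} or~\ref{intersection},
the step $\sigma$ is well defined, and its outputs, suitably ordered, project as
prescribed. This proves the first item.

For the second, let $A=A(\{X\})$. Let $W$ be the constructible set of residual
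configurations over $\{X\}$ that have $w_{H_0}\in U$ and satisfy (\ref{cramer}) at
every curve of $A\setminus H_0$. Each realization in the first item gives a point
of $W$. Conversely, given $w\in W$, lift the input with principal coefficients
$w_{H_0}$ and carry out the steps as above. We can arrange, by induction, that each
$Y\in A$ gets the principal coefficients $w_Y$. For a curve this is forced by
(\ref{cramer}). An intersection has at most one output $Y$ in $A$, by
admissibility, and (\ref{incidence}) together with the last assertion of
Proposition~\ref{intersection} provides a suitable point to assign to $Y$.

The set in the second item is thus the projection of $W$, which is constructible
by Chevalley's theorem. It meets every dense open set $V\subseteq E_{\{X\}}$, as we
see by taking the input in $U\cap U(\{X\},V)$. Being constructible and dense, it
contains a dense open set.
\end{proof}

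\begin{exmp}
In the constructive Pappus theorem of \cite{RGST}, a line joins the input point
$1$ to the point $6=\overline{24}\cap\overline{35}$, where $2,3,4,5$ are input
points too. A degenerate pair $(1,6)$ depends on at most three residual
parameters. The two lines and the points $2,3,4,5$ add at most one each. This makes
nine, while the input has ten.

The count breaks down if a node is used twice. Take the example of \cite{Pappus},
with $a=(0,0)$, $b=(-2,1)$, $c=(-1,3)$. The stable lines $\overline{ab}$ and
$\overline{ac}$ are $\max(x,y-1,0)$ and $\max(x,y-3,0)$. Their incidences with $a$
read $\alpha_x\gamma_1+1=0$ and $\beta_x\gamma_1+1=0$. Over the hypersurface
$\alpha_x=\beta_x$, these two edges remove only one parameter from $a$. Indeed,
every lift lands on this hypersurface, and the stable intersection of the lines is
$(0,1)$ instead of $a$.
\end{exmp}

\subsection{The Set of Valid Principal Coefficients}

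In \cite{Tabera} the theorem is phrased in terms of a particular set
$\mathfrak{S}\subseteq(k^*)^N$, computed by an algorithm. We check that this wording
also follows; nothing else depends on this subsection. The algorithm takes
variables for the principal coefficients of all the nodes. At each step it imposes
finitely many polynomial inequations on the arguments, and equations that express
that the new variables are the principal coefficients of the outputs. The set
$\mathfrak{S}$ is the projection of the solutions to the input variables.

\begin{cor}
For every tropical realization of an admissible construction, $\mathfrak{S}$
contains a dense open subset of $(k^*)^N$. As the input ranges over
$\mathfrak{S}$, the values of each node $X$ cover a dense open subset of
$(k^*)^{d(X)}$.
\end{cor}
\begin{proof}
It suffices to see that no inequation is $0\neq0$. We may then include them in the
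definition of the sets $V_\sigma$, and the principal coefficients of every
realization in Theorem~\ref{main} solve the whole system.

For a curve through points, the inequations are $(D_i)_q\neq0$. For an
intersection, they come from a resultant, in each of three monomial coordinate
systems. Write $\wt f=\sum\wt f^{(i)}(x)y^i$ and $\wt g=\sum\wt g^{(j)}(x)y^j$. Their
resultant is $P(\wt f^{(i)},\wt g^{(j)})=\sum r_mx^m$, where $P$ is the generic
univariate resultant. The same substitution made tropically gives a polynomial
$\max_m(h_m+mx)$, and $T(r_m)\leq h_m$ whenever $r_m\neq0$. There is one inequation
for each term $l$ of the tropical polynomial that is the only maximal one at some
$s\in\T$, and it says that $T(r_l)=h_l$. Put $x_0=t^{-s}$. Choose the lifts so that
each $\wt f^{(i)}(x_0)$ and $\wt g^{(j)}(x_0)$ has the tropicalization given by
Lemma~\ref{residual}. Multiplying each $\wt f^{(i)}$ and $\wt g^{(j)}$ by its own unit
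of $R$, we can give these values arbitrary principal coefficients. So, by
Lemma~\ref{residual} applied to $P$, some lift has $T(\sum r_mx_0^m)=h_l+ls$. This
forces $T(r_l)=h_l$. Normalizing $\wt f$ and $\wt g$ again only multiplies $r_l$ by a
unit.
\end{proof}

\section{Transfer of Incidence Theorems}\label{transfer}

We end with the application that motivates the lifting theorem. The deduction is
essentially the one in \cite{Tabera}.

\begin{defn}
A \emph{constructible incidence statement} consists of a construction $H$, the
\emph{hypothesis}, and one more point or curve $X$, the \emph{thesis node}, with
prescribed incidences to nodes of $H$. A realization of $H$ \emph{satisfies the
thesis} if some value of $X$ has these incidences. The statement \emph{holds} over
an algebraically closed field $\F$ if there is a nonzero polynomial $\Phi$ over
$\F$ such that, for every input with $\Phi\neq0$, the construction is well defined
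and its realizations satisfy the thesis. It \emph{holds in $\T^2$} if every tropical
realization of $H$ satisfies the thesis.
\end{defn}

\begin{thm}
A constructible incidence statement with admissible hypothesis that holds over
one algebraically closed field $\F$ holds in every tropical plane $\T^2$.
\end{thm}
\begin{proof}
The value group $\T$ is divisible, so we may take $\K=\F((t^\T))$. The assertion
that all the realizations with $\Phi\neq0$ satisfy the thesis is a first order
sentence with parameters in $\F$. Indeed, the uniqueness of a curve is a rank
condition. So is having a given intersection multiplicity $m$ at a point, which can
be tested modulo the $(m+1)$-th power of the ideal of the point. Such a sentence
remains true in any algebraically closed extension \cite{Robinson}, hence in $\K$.

Let $p$ be a tropical realization of $H$, with input $h$. Lift $h$ with principal
coefficients in the set $U$ of Theorem~\ref{main} and outside the zeros of the
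residual polynomial $\Phi_h$. This input extends to a lift $\wt p$ of $p$, and it
has $\Phi\neq0$ by Lemma~\ref{residual}. So some algebraic value $\wt X$ has the
prescribed incidences with $\wt p$. By Lemma~\ref{residual} again, $T(\wt X)$ has
them with $p$.
\end{proof}

In particular, one recovers the tropical theorems of Fano, Pappus, Chasles and
Cayley-Bacharach, and the converse of Pascal's theorem, from the admissible
hypotheses given for them in \cite{Tabera}.

\end{document}
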